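\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbf{M}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\Tt}{\mathfrak{t}}
\newcommand{\Ts}{\mathfrak{s}}
\newcommand{\Tr}{\mathfrak{r}}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\ML}{\mathrm{M}}
\newcommand{\Dup}{\mathrm{Dup}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Zero}{\hat{0}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Before}{\trianglelefteq}

\title{The sublattices of the Mockingbird lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giraudo proved that the terms reachable from a given term by the rule $\M\x_1\to\x_1\x_1$ form a finite lattice. We determine exactly which lattices occur as sublattices of these. They are the finite lattices that we call $\vee$-nilpotent, defined by a chain of congruences along which two cases of the distributive law are lifted step by step. Any such lattice with $n$ elements embeds into a Mockingbird lattice of order $O(n^5)$, and an order linear in $n$ may be necessary. As consequences, embeddability is decidable in polynomial time and passes to quotients, all congruence normal lattices embed, and no nontrivial identity holds in all Mockingbird lattices. The embeddings are built from ultrametric spaces with distances in a lattice.
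\end{abstract}

\maketitle

\section*{Introduction}
The Mockingbird~\cite{Smu85} is the basic combinator $\M$ with rewrite rule $\M\x_1\to\x_1\x_1$. Giraudo~\cite{Gir22a,Gir22b} began the order theoretic study of this fragment of combinatory logic. His main theorem states that, for any term $\Tt$, the set $\Poset(\Tt)$ of the terms reachable from $\Tt$ is a finite lattice for the reachability order. He also showed that each of these lattices is an interval of a \emph{Mockingbird lattice} $\ML(d)$, the lattice obtained from the right comb of degree $d$. These lattices are in general neither graded nor semidistributive, so they lie outside the most familiar classes. Three questions arise.
\begin{enumerate}[label={\bf(\alph*)}]
\item What do the operations of $\Poset(\Tt)$ satisfy beyond the lattice axioms?
\item Which finite lattices embed into a Mockingbird lattice?
\item Is there a nontrivial identity common to all Mockingbird lattices?
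\end{enumerate}

We know of no earlier answer to these questions, but they have a long history for other families. Pudl\'ak and T\r{u}ma~\cite{PT80} proved that every finite lattice embeds into a finite partition lattice. Gr\"atzer~\cite[Problem 6]{Gra71} asked for a description of the sublattices of the Tamari lattices. Urquhart~\cite{Urq78} showed that they are bounded in the sense of McKenzie (that is, congruence uniform), and Geyer~\cite{Gey94} conjectured that all finite bounded lattices occur. Santocanale and Wehrung~\cite{SW13} disproved this by finding nontrivial identities of the Tamari lattices. They also showed that the class of sublattices of permutohedra omits some bounded lattices and is not closed under quotients. For the Mockingbird lattices, Giraudo's recursive description shows that every sublattice is interval dismantlable in the sense of~\cite{AHLN18}. This condition is not sufficient: we shall see that the dual of $\ML(3)$, which has six elements, embeds into no $\ML(d)$.

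We answer the three questions by means of one notion. Call a finite lattice $L$ \emph{$\vee$-nilpotent} if it has a chain of congruences $L\times L=\alpha_0\supseteq\alpha_1\supseteq\dots\supseteq\alpha_c=\id$ such that, for all $i<c$ and $x,y,z\in L$,
\[
\bigl(y=z\ \text{ or }\ x\leq y\wedge z\bigr)\ \text{ in }L/\alpha_i
\quad\Longrightarrow\quad
x\vee(y\wedge z)=(x\vee y)\wedge(x\vee z)\ \text{ in }L/\alpha_{i+1}.
\]
The least such $c$ is the \emph{class} of $L$. We first sharpen Giraudo's theorem: $\Poset(\Tt)$ is a $\vee$-nilpotent lattice whose class is at most the height of $\Tt$ (Theorem~\ref{thm:nilpotent}). Our main result is the converse. \emph{A finite lattice embeds into some $\Poset(\Tt)$ if and only if it is $\vee$-nilpotent. If it has $n$ elements, it then embeds into $\ML(d)$ with $d=O(n^5)$} (Theorem~\ref{thm:main}). Thus $\vee$-nilpotency is the strongest property shared by all the lattices $\Poset(\Tt)$ and inherited by sublattices.

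It follows that embeddability passes to quotients and can be tested in polynomial time (Proposition~\ref{prop:algorithm}). All congruence normal lattices embed, among them the Tamari lattices and the weak orders of finite Coxeter groups, and the answer to~{\bf(c)} is negative (Theorem~\ref{thm:doubling}). A semidistributive lattice embeds exactly when it is bounded (Proposition~\ref{prop:sd}). We do not determine the best order $d$ in terms of $n$, but we show that it is at least linear in the worst case (Proposition~\ref{prop:lower}).

The difficulty lies in the converse, and its proof adapts several known ideas. Representing a lattice by a distance with values in that lattice goes back to J\'onsson~\cite{Jon53}, and assembling finite representations from copies of a space is the method of~\cite{PT80}. Here the only assembly allowed is to double the whole space. We show that repeated doublings create suitable \emph{gated} subsets, an ultrametric analog of those of~\cite{DS87}. The subsets that we can create are described by constraints on pairs of coordinates. We therefore need a covering lemma close in spirit to the conformal covers of Hodkinson and Otto~\cite{HO03}. We prove it with cyclic counters inspired by the bounded time-stamps of Israeli and Li~\cite{IL93}. No result of these papers is used in the proof.

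The text has three parts. In Section~\ref{sec:nilpotent}, we describe the Mockingbird lattices by sets of binary words and study nilpotent lattices. Section~\ref{sec:embedding} is devoted to the embedding theorem, and Section~\ref{sec:consequences} to its consequences. Some open questions are collected at the end.

\subsubsection*{General notations and conventions}
We write $[n]$ for $\{1,\dots,n\}$ and $\#S$ for the cardinality of $S$. The empty word is $\epsilon$. For a word $p$, $p_i$ is its $i$-th letter and $p_{<i}$ is its prefix of length $i-1$. Lattices are finite, except when we speak of the identities of all lattices. An \emph{embedding} is an injective map preserving $\wedge$ and $\vee$. For a lattice $K$, we denote by $\Zero$ its least element, by $K^\op$ its dual, and by $J(K)$ the set of its join-irreducible elements. The unique lower cover of $j\in J(K)$ is $j_*$. For a congruence $\alpha$, the notations $x\equiv_\alpha y$ and $x\leq_\alpha y$ mean that $x=y$ and $x\leq y$ hold in $K/\alpha$. We say that $\alpha$ \emph{collapses} $j\in J(K)$ if $j\equiv_\alpha j_*$. The equality congruence is $\id$. All constants implied by $O$ are absolute.

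\section{Terms, symmetric sets, and nilpotent lattices}\label{sec:nilpotent}
This part sets up a model of the Mockingbird lattices that can be built one level at a time. It then introduces nilpotent lattices and proves the necessity of our condition.

\subsection{Mockingbird lattices and symmetric sets}
We recall the definitions of~\cite{Gir22b} and translate them in terms of binary words.

\subsubsection{Terms}
A \emph{term} is either a \emph{leaf}, that is $\M$ or a variable, or an \emph{application} $\Tt_1\Tt_2$ of two terms. A leaf has height $0$, and the height of $\Tt_1\Tt_2$ is one more than the greater of the heights of $\Tt_1$ and $\Tt_2$. A rewrite step replaces a subterm $\M\Ts$ by $\Ts\Ts$. The terms reachable from $\Tt$, ordered by reachability, form a poset $\Poset(\Tt)$ with least element $\Tt$. One sets $\ML(d):=\Poset(\Tr_d)$, where $\Tr_0:=\M$ and $\Tr_d:=\M\Tr_{d-1}$.

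For a poset $L$, let $\Dup(L)$ be the disjoint union of the posets $L$ and $L\times L$, with the additional relations $x\leq(y,z)$ whenever $x\leq y$ and $x\leq z$. A leaf cannot be rewritten, and an application rewrites only into applications. Hence $\Poset(\Tt)$ is a singleton if $\Tt$ is a leaf or $\M\M$, and
\begin{equation}\label{equ:recursion}
\Poset(\Tt_1\Tt_2)\simeq\Poset(\Tt_1)\times\Poset(\Tt_2)\ \text{ if }\Tt_1\neq\M,
\qquad
\Poset(\M\Tt)\simeq\Dup(\Poset(\Tt))\ \text{ if }\Tt\neq\M.
\end{equation}
The second isomorphism sends $\M\Ts$ to $\Ts$ and $\Ts'\Ts''$ to $(\Ts',\Ts'')$, for $\Ts,\Ts',\Ts''\in\Poset(\Tt)$. If $L$ is a lattice, then so is $\Dup(L)$. It has $L$ and $L\times L$ as sublattices, and
\[
x\wedge(y,z)=x\wedge y\wedge z,\qquad x\vee(y,z)=(x\vee y,x\vee z).
\]
These facts restate the recursive descriptions of~\cite{Gir22b}. The last formulas show that an embedding of $L$ into $L'$ induces an embedding of $\Dup(L)$ into $\Dup(L')$.

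\subsubsection{Symmetric sets}
For $h\geq0$, let $T_h$ be the set of the words on $\{0,1\}$ of length less than $h$. A subset $W$ of $T_h$ is \emph{symmetric} if, for any $u\in W$ and any word $v$,
\[
u0v\in W\iff u1v\in W.
\]
The set $T_h$ is symmetric, and so is an intersection of symmetric sets. The symmetric subsets of $T_h$ therefore form a lattice $Q_h$ for inclusion.

\begin{Lemma}\label{lem:model}
For any $h\geq0$, we have $\ML(h+1)\simeq Q_h^\op$. For any term $\Tt$ of height at most $h$, the poset $\Poset(\Tt)$ is isomorphic to a sublattice of $Q_h^\op$.
\end{Lemma}
\begin{proof}
The elements of $Q_{h+1}$ are the sets $\{\epsilon\}\cup0W\cup1W$ and $0W'\cup1W''$ with $W,W',W''\in Q_h$. Comparing them for inclusion gives $Q_{h+1}^\op\simeq\Dup(Q_h^\op)$. Since $Q_0$ and $\ML(1)$ are singletons, both assertions follow from~\eqref{equ:recursion} by induction on $h$.
\end{proof}

\subsubsection{Flips and joins}
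For $W\in Q_h$, let $\sim_W$ be the equivalence relation on $\{0,1\}^h$ generated by the \emph{flips} $u0v\sim_Wu1v$ with $u\in W$. For $A\subseteq\{0,1\}^h$, let $\sat_W(A)$ be the union of the $\sim_W$-classes meeting $A$. We say that $A$ is \emph{$W$-saturated} if $\sat_W(A)=A$.

\begin{Lemma}\label{lem:levels}
Let $h\geq0$.
\begin{enumerate}[label=(\roman*)]
\item For $W\in Q_h$, we have $p\sim_Wq$ if and only if $p_{<i}\in W$ for all $i$ such that $p_i\neq q_i$.
\item The elements of $Q_{h+1}$ are the sets $W\cup A$, written $(W,A)$, where $W\in Q_h$ and $A\subseteq\{0,1\}^h$ is $W$-saturated. Moreover,
\begin{equation}\label{equ:operations}
\begin{split}
(W,A)\wedge(W',A')&=(W\cap W',\,A\cap A'),\\
(W,A)\vee(W',A')&=\bigl(W\vee W',\,\sat_{W\vee W'}(A\cup A')\bigr).
\end{split}
\end{equation}
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $W$ is symmetric, a flip of $p$ does not change the set $\{i\in[h]:p_{<i}\in W\}$ of the positions that can be flipped. This gives~(i).

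The first assertion of~(ii) is the definition of a symmetric set, split according to whether $u0v$ has length less than $h$ or equal to $h$. The meet is the intersection. If $(W'',A'')\in Q_{h+1}$ contains $(W,A)$ and $(W',A')$, then $W''\supseteq W\vee W'$, so that $A''$ is $(W\vee W')$-saturated. This gives the join.
\end{proof}

\subsection{Nilpotent lattices}
Since $Q_h$ is dual to $\ML(h+1)$, it is convenient to work with the dual of the notion stated in the introduction.

\subsubsection{Main definitions}
Let $\alpha\supseteq\beta$ be congruences of a lattice $K$. The pair $(\alpha,\beta)$ is \emph{central} if
\begin{equation}\label{equ:law}
x\wedge(y\vee z)\equiv_\beta(x\wedge y)\vee(x\wedge z)
\end{equation}
for all $x,y,z\in K$ satisfying at least one of the conditions
\[
\text{(C1)}\quad y\equiv_\alpha z,\qquad\qquad\text{(C2)}\quad y\vee z\leq_\alpha x.
\]
A \emph{central series} of length $c$ is a chain of congruences $K\times K=\alpha_0\supseteq\dots\supseteq\alpha_c=\id$ in which all pairs $(\alpha_i,\alpha_{i+1})$ are central. The lattice $K$ is \emph{$\wedge$-nilpotent} if it has a central series, and its \emph{class} is the least length of one. A lattice $L$ is $\vee$-nilpotent when $L^\op$ is $\wedge$-nilpotent. The names come from an analogy with groups and do not refer to the commutator of universal algebra.

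The lattices of class at most $1$ are the distributive ones. A central series restricts to any sublattice, so sublattices inherit nilpotency, with no greater class.

\begin{Theorem}\label{thm:nilpotent}
For any term $\Tt$ of height $h$, the poset $\Poset(\Tt)$ is a $\vee$-nilpotent lattice of class at most $h$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{lem:model}, it suffices to find a central series of length $h$ in $Q_h$. By~\eqref{equ:operations}, $(W,A)\mapsto W$ is a lattice morphism from $Q_{h+1}$ onto $Q_h$. Let $\alpha$ be its kernel. By induction, we only have to show that $(\alpha,\id)$ is central. Let $x=(W_1,A_1)$, $y=(W_2,A_2)$, and $z=(W_3,A_3)$.

Under (C1), we have $W_2=W_3$, so that $y\vee z=y\cup z$. Then $x\wedge(y\vee z)$ is the union of $x\wedge y$ and $x\wedge z$, and is therefore their join.

Under (C2), the set $W:=W_2\vee W_3$ is contained in $W_1$. The two sides of~\eqref{equ:law} are
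\[
\bigl(W,\,A_1\cap\sat_W(A_2\cup A_3)\bigr)
\quad\text{and}\quad
\bigl(W,\,\sat_W(A_1\cap(A_2\cup A_3))\bigr).
\]
They are equal because $A_1$ is $W$-saturated.
\end{proof}

\subsubsection{An exchange property}
For a congruence $\alpha$ of $K$, let $\pi_\alpha(x)$ be the least element of the class of $x$. If $x\leq y$, then $\pi_\alpha(x)\wedge\pi_\alpha(y)\equiv_\alpha x$, so $\pi_\alpha$ is monotone. Since also $\pi_\alpha(x)\vee\pi_\alpha(y)\equiv_\alpha x\vee y$ for all $x$ and $y$, the map $\pi_\alpha$ preserves joins. Set
\[
Z_\alpha:=\pi_\alpha(K),\qquad J_\alpha:=Z_\alpha\cap J(K).
\]
Thus $J_\alpha$ consists of the join-irreducible elements not collapsed by $\alpha$. If $z\in Z_\alpha$ and $z\leq_\alpha x$, then $z\leq x$. By applying $\pi_\alpha$ to a join decomposition, we see that any nonzero element of $Z_\alpha\setminus J_\alpha$ is the join of two strictly smaller elements of $Z_\alpha$. In particular, every element of $Z_\alpha$ is a join of elements of $J_\alpha$.

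\begin{Lemma}\label{lem:exchange}
Let $(\alpha,\beta)$ be a central pair of $K$ and let $j\in J_\beta$.
\begin{enumerate}[label=(\roman*)]
\item If $y\equiv_\alpha z$ and $j\leq y\vee z$, then $j\leq y$ or $j\leq z$.
\item If $\alpha$ collapses $k\in J(K)$ and $j\leq x\vee k$, then $j\leq x\vee k_*$ or $k\leq x\vee k_*\vee j$.
\item If $j\leq x\vee y$, then there is $k\in J_\beta$, with $k\leq x$ or $k\leq y$, such that
\[
j\vee\pi_\alpha(x\vee y)=k\vee\pi_\alpha(x\vee y).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Case (C1) gives $j\equiv_\beta(j\wedge y)\vee(j\wedge z)$. As $j$ is least in its $\beta$-class, this is an equality, and we conclude because $j$ is join-irreducible.

(ii) Let $x':=x\vee k_*$ and $w:=x'\vee j$. We have $x'\leq w\leq x'\vee k\equiv_\alpha x'$, so case (C2) gives
\[
w=w\wedge(x'\vee k)\equiv_\beta x'\vee(w\wedge k).
\]
Hence $j\leq x'\vee(w\wedge k)$. If $k\not\leq w$, then $w\wedge k\leq k_*$, and $j\leq x'$.

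(iii) Let $e:=\pi_\alpha(x\vee y)$ and $w:=j\vee e$. Since $e\leq w\leq x\vee y$, case (C2) gives $w\equiv_\beta(w\wedge x)\vee(w\wedge y)$. Therefore
\[
j\leq\pi_\beta(w\wedge x)\vee\pi_\beta(w\wedge y)=k_1\vee\dots\vee k_r,
\]
where $r\geq1$ and each $k_i\in J_\beta$ lies below $w\wedge x$ or below $w\wedge y$. The elements $k_i\vee e$ and their joins lie in the interval $[e,x\vee y]$, which is contained in one $\alpha$-class. Repeated use of~(i) gives $j\leq k_i\vee e$ for some $i$. As $k_i\leq j\vee e$, we can take $k:=k_i$.
\end{proof}

\subsubsection{Quotients}
To pass to quotients, we express centrality with joins only.

\begin{Lemma}\label{lem:local}
A pair $(\alpha,\id)$ is central if and only if, for all $x\in K$, $j\in J(K)$, and $k,k'\in J(K)$ collapsed by $\alpha$,
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $j\leq x\vee k\vee k'$ implies $j\leq x\vee k_*\vee k'$ or $j\leq x\vee k\vee k'_*$;
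\item $j\leq x\vee k$ implies $j\leq x\vee k_*$ or $k\leq x\vee k_*\vee j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The conditions are necessary by parts~(i) and~(ii) of Lemma~\ref{lem:exchange}. Assume conversely that they hold. We use the following construction. Given $a<y$ with $a\equiv_\alpha y$, take a lower cover $y'\geq a$ of $y$, and take $k$ minimal such that $k\leq y$ and $k\not\leq y'$. Then $k\in J(K)$, $y=y'\vee k$, and $k_*=k\wedge y'\equiv_\alpha k$.

We first show that, for any $j\in J(K)$,
\begin{equation}\label{equ:prime}
y\equiv_\alpha z\ \text{ and }\ j\leq y\vee z\quad\text{imply}\quad j\leq y\ \text{ or }\ j\leq z.
\end{equation}
Let $(y,z)$ be a counterexample, minimal for the product order. Then $y$ and $z$ are incomparable, and the construction with $a:=y\wedge z$ gives $y=y'\vee k$ and $z=z'\vee k'$. By (L1) with $x:=y'\vee z'$, one of $(y',z)$ and $(y,z')$ is a smaller counterexample. This proves~\eqref{equ:prime}, which implies~\eqref{equ:law} in case (C1).

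Suppose that~\eqref{equ:law} fails in case (C2). Then there are $x\in K$, a join-irreducible $j\leq x$, and a minimal pair $(y,z)$ such that
\[
y\vee z\leq_\alpha x,\qquad j\leq y\vee z,\qquad j\not\leq(x\wedge y)\vee(x\wedge z).
\]
We may assume that $y\not\leq x$. The construction with $a:=x\wedge y$ gives $y=y'\vee k$. By minimality, $j\not\leq y'\vee z$, and (L2) yields
\[
k\leq y'\vee z\vee j\leq(y'\vee z)\vee\bigl(x\wedge(y\vee z)\bigr).
\]
Both $y'\vee z$ and $x\wedge(y\vee z)$ are $\alpha$-equivalent to $y\vee z$. By~\eqref{equ:prime}, either $k\leq y'\vee z$, which forces $j\leq y'\vee z$, or $k\leq x$, which forces $k\leq x\wedge y\leq y'$. Both are impossible.
\end{proof}

\begin{Proposition}\label{prop:quotients}
Any quotient of a $\wedge$-nilpotent lattice is $\wedge$-nilpotent.
\end{Proposition}
\begin{proof}
It suffices to show that if $(\alpha,\beta)$ is central in $K$ and $\theta$ is a congruence, then $(\alpha\vee\theta,\beta\vee\theta)$ is central. By passing to $K/\beta$, we may assume that $\beta=\id$.

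Identify $K/\theta$ with $Z_\theta$, which has the order and the joins of $K$. Its join-irreducible elements are those of $J_\theta$, and the lower cover in $Z_\theta$ of $k\in J_\theta$ is $\pi_\theta(k_*)$. Suppose that $\alpha\vee\theta$ identifies $k$ with this lower cover. Then $k_*$ and $k$ are linked by a sequence of $\alpha$-steps and $\theta$-steps. Applying $u\mapsto(u\vee k_*)\wedge k$ to this sequence shows that $\alpha$ or $\theta$ collapses $k$. Since $k\in J_\theta$, it is $\alpha$ that does.

Each instance of (L1) or (L2) in $Z_\theta$ is therefore obtained from the same instance in $K$ by applying $\pi_\theta$ to its conclusion. Lemma~\ref{lem:local} ends the proof.
\end{proof}

\section{The embedding theorem}\label{sec:embedding}
Throughout this part, $K$ is a lattice with $n\geq2$ elements. We describe how to extend a morphism $K\to Q_h$ by new levels, and we show that the process can reach an embedding when $K$ is $\wedge$-nilpotent.

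\subsection{Spaces and towers}
A morphism $K\to Q_h$ defines a distance on $\{0,1\}^h$, and this distance controls the possible next levels.

\subsubsection{Admissible maps and gates}
A \emph{space} is a finite nonempty set $X$ with a symmetric map $\delta:X\times X\to K$ such that $\delta(p,p)=\Zero$ and $\delta(p,r)\leq\delta(p,q)\vee\delta(q,r)$. A map $f:X\to K\setminus\{\Zero\}$ is \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $f(p)\leq f(q)\vee\delta(p,q)$ for all $p,q\in X$;
\item whenever $f(p)\leq x\vee y$, there is $q\in X$ with $\delta(p,q)\leq x\vee y$ such that $f(q)\leq x$ or $f(q)\leq y$.
\end{enumerate}
A subset $Y$ of $X$ is \emph{gated} if each $p\in X$ has a \emph{gate} in $Y$, that is, a point $\bar p\in Y$ such that $\delta(p,\bar p)\leq\delta(p,q)$ for all $q\in Y$. A gate need not be unique. By the triangle inequality,
\begin{equation}\label{equ:gate}
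\delta(\bar p,q)\leq\delta(p,q)\qquad\text{for all }q\in Y.
\end{equation}

\begin{Lemma}\label{lem:gates}
Let $Y$ be a gated subset of a space $X$.
\begin{enumerate}[label=(\roman*)]
\item Any gated subset of $Y$ is gated in $X$.
\item Any admissible map on $Y$ extends to an admissible map on $X$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Choose a gate $\bar p\in Y$ for each $p\in X$, with $\bar p=p$ when $p\in Y$.

(i) Let $R$ be gated in $Y$ and let $r$ be a gate of $\bar p$ in $R$. For $q\in R$, we have $\delta(p,\bar p)\leq\delta(p,q)$ and $\delta(\bar p,r)\leq\delta(\bar p,q)\leq\delta(p,q)$. Hence $\delta(p,r)\leq\delta(p,q)$.

(ii) Let $f$ be admissible on $Y$, and extend it by $\hat f(p):=f(\bar p)\vee\delta(p,\bar p)$. By (A1) and~\eqref{equ:gate}, $\hat f(p)\leq f(r)\vee\delta(p,r)$ for all $r\in Y$. For $q\in X$, taking $r:=\bar q$ gives $\hat f(p)\leq\hat f(q)\vee\delta(p,q)$, which is (A1). If $\hat f(p)\leq x\vee y$, then both $f(\bar p)$ and $\delta(p,\bar p)$ are below $x\vee y$. Any point satisfying (A2) for $\bar p$ thus satisfies it for $p$.
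\end{proof}

\subsubsection{Towers}
A \emph{tower} of height $h$ consists of a \emph{base point} $o\in\{0,1\}^h$ and a labeling $\lambda:T_h\to K\setminus\{\Zero\}$ such that
\[
\varphi(x):=\{u\in T_h:\lambda(u)\leq x\}
\]
defines a lattice morphism $\varphi:K\to Q_h$. This morphism preserves the least and the greatest elements. The empty labeling gives a tower of height $0$.

For instance, let $K$ be the pentagon, with elements $a<c$ on one side and $b$ on the other. The labeling $\lambda(\epsilon):=b$, $\lambda(0):=a$, $\lambda(1):=c$ gives a tower of height $2$, whose morphism is an embedding.

On $X:=\{0,1\}^h$, define
\begin{equation}\label{equ:distance}
\delta(p,q):=\bigvee\{\lambda(p_{<i}):p_i\neq q_i\}.
\end{equation}
By Lemma~\ref{lem:levels}, for all $x\in K$,
\begin{equation}\label{equ:balls}
\delta(p,q)\leq x\iff p\sim_{\varphi(x)}q.
\end{equation}
Since each $\sim_{\varphi(x)}$ is an equivalence relation, $X$ is a space. We call it the \emph{space of the tower}.

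An \emph{extension by $N$ levels} is a tower of height $h+N$ whose labeling extends $\lambda$ and whose base point belongs to the \emph{fiber} $\{ov:v\in\{0,1\}^N\}$. Any point of the fiber may be chosen as the new base point. When we do not specify it, the choice is arbitrary.

\begin{Lemma}\label{lem:towers}
Let $X$ be the space of a tower.
\begin{enumerate}[label=(\roman*)]
\item If $f$ is admissible on $X$, then labeling each $p\in X$ by $f(p)$ gives an extension by one level.
\item In the space of any extension, the fiber is gated. Moreover, if $f$ is admissible on $X$, then $pv\mapsto f(p)$, where $p\in X$, is admissible.
\item If $f$ and $g$ are admissible on $X$, then the map $p0\mapsto g(p)$, $p1\mapsto f(p)\vee g(p)$ is admissible on the space of the extension given by~(i) for $f$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Let $A(x):=\{p\in X:f(p)\leq x\}$. By (A1) and~\eqref{equ:balls}, this set is $\varphi(x)$-saturated, so that $(\varphi(x),A(x))\in Q_{h+1}$. Clearly $A(x\wedge y)=A(x)\cap A(y)$. The set $A(x\vee y)$ contains $\sat_{\varphi(x\vee y)}(A(x)\cup A(y))$, and (A2) is the reverse inclusion. By~\eqref{equ:operations}, $x\mapsto(\varphi(x),A(x))$ is a lattice morphism.

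(ii) Let $\delta'$ be the distance of an extension by $N$ levels. By~\eqref{equ:distance}, for $p,q\in X$ and $v,v'\in\{0,1\}^N$,
\[
\delta'(pv,qv)=\delta(p,q)\leq\delta'(pv,qv').
\]
Thus $ov$ is a gate of $pv$ in the fiber. The inequality transfers (A1), and the equality transfers (A2).

(iii) In this extension, $\delta'(p0,q0)=\delta(p,q)$ and $\delta'(p1,q0)=\delta(p,q)\vee f(p)$. So $\{p0:p\in X\}$ is an isometric copy of $X$, in which $p1$ has the gate $p0$ at distance $f(p)$. The stated map is the extension of $g$ built in the proof of Lemma~\ref{lem:gates}.
\end{proof}

\subsubsection{Available elements}
An element $a\in K$ is \emph{available} in a tower if $a=f(o)$ for some admissible map $f$ on its space. By Lemma~\ref{lem:towers}, an available element remains available in all extensions. By the same lemma, the join of two available elements becomes available after adding one level and choosing $o1$ as base point.

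\begin{Lemma}\label{lem:cube}
Let $a_1,\dots,a_N$ be available in a tower, and let $0\leq2r\leq N$. Let $C$ be the set of the words $v\in\{0,1\}^N$ such that $v_{2i-1}v_{2i}\neq11$ for all $i\in[r]$, with the distance $\bigvee\{a_i:v_i\neq v'_i\}$. There is an extension by $N$ levels in which $v\mapsto ov$ is an isometry from $C$ onto a gated subset.
\end{Lemma}
\begin{proof}
Choose admissible maps $f_i$ on the space $X$ of the tower with $f_i(o)=a_i$. For $p\in X$, $i\in[N]$, and $v\in\{0,1\}^{i-1}$, set
\[
\lambda(pv):=\begin{cases}
f_{i-1}(p)\vee f_i(p)&\text{if $i\leq2r$, $i$ is even, and $v$ ends with $1$},\\
f_i(p)&\text{otherwise}.
\end{cases}
\]
Repeated use of Lemma~\ref{lem:towers} shows that this is an extension.

Split $[N]$ into the pairs $\{2i-1,2i\}$, $i\in[r]$, and singletons. By~\eqref{equ:distance}, the distance between $ov$ and $ov'$ is a join of one contribution from each block. A block on which $v$ and $v'$ agree contributes $\Zero$. Otherwise a singleton $\{i\}$ contributes $a_i$, and a pair with $(a,b):=(a_{2i-1},a_{2i})$ contributes as follows, according to the two factors of $v$ and $v'$ on it:
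\[
\begin{array}{c|c|c|c|c|c}
00,\,10&00,\,01&10,\,01&11,\,01&11,\,00&11,\,10\\ \hline
a&b&a\vee b&a&a\vee b&a\vee b
\end{array}
\]
The first three columns show that $v\mapsto ov$ is an isometry on $C$. The last three show that replacing each paired factor $11$ by $01$ gives a gate in the image of $C$ for any point of the fiber. Since the fiber is gated, Lemma~\ref{lem:gates} concludes.
\end{proof}

\subsection{Systems of clauses}
We now describe a large family of spaces that occur as gated subsets of towers. We then show that this family contains a cover of any set of tuples.

\subsubsection{Extendable systems}
A \emph{system} consists of a finite index set $E$, finite nonempty sets $Y_e$ for $e\in E$, and a finite set of clauses. A \emph{clause} is a quadruple $(e,U,e',U')$ with $e\neq e'$, $U\subseteq Y_e$, and $U'\subseteq Y_{e'}$. A partial tuple $(u_e)_{e\in B}$, where $B\subseteq E$ and $u_e\in Y_e$, is \emph{consistent} if there is no clause $(e,U,e',U')$ with $e,e'\in B$, $u_e\in U$, and $u_{e'}\in U'$. A \emph{solution} is a consistent tuple with $B=E$.

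The system is \emph{extendable} if every consistent partial tuple, including the empty one, extends to a solution. Its \emph{size} is $\sum_{e\in E}\lceil\log_2\#Y_e\rceil$ plus twice the number of clauses.

\begin{Lemma}\label{lem:systems}
Consider an extendable system of size $N$, and elements $a_e$, $e\in E$, available in a tower. Give the set $P$ of solutions the distance
\begin{equation}\label{equ:hamming}
\delta(p,q):=\bigvee\{a_e:p_e\neq q_e\}.
\end{equation}
There is an extension by $N$ levels whose space has a gated subset isometric to $P$ and contained in the fiber.
\end{Lemma}
\begin{proof}
Take $N$ positions and assign them to the indices as follows. Each $e\in E$ owns $\lceil\log_2\#Y_e\rceil$ unpaired positions. Each clause $(e,U,e',U')$ provides a pair of positions, one owned by $e$ and one by $e'$. Give the weight $a_e$ to all positions owned by $e$, list the pairs first, and let $C$ be the resulting space of Lemma~\ref{lem:cube}. By this lemma and Lemma~\ref{lem:gates}, it suffices to find a gated copy of $P$ in $C$.

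Encode each $u\in Y_e$ on the positions owned by $e$. The unpaired positions carry an injective binary encoding of $u$. The position coming from a clause carries $1$ if and only if $u$ belongs to the subset of $Y_e$ appearing in this clause. Encoding all components of a solution gives a word of $C$, and this identifies $P$ isometrically with a subset of $C$.

Let $v\in C$, and let $B$ be the set of the indices $e$ on whose positions $v$ encodes some $u_e\in Y_e$. No pair of positions of $v$ carries $11$, so $(u_e)_{e\in B}$ is consistent. Extend it to a solution $p$. Then $\delta(v,p)\leq\bigvee_{e\notin B}a_e$. For $e\notin B$, every solution $q$ differs from $v$ at some position owned by $e$, so that $\bigvee_{e\notin B}a_e\leq\delta(v,q)$. Hence $p$ is a gate of $v$.
\end{proof}

\subsubsection{A covering lemma}
An arbitrary set of tuples need not be the set of solutions of an extendable system. To remedy this, we let each coordinate store the whole tuple as it was when this coordinate last changed. Cyclic counters then single out the most recent of the stored tuples.

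\begin{Lemma}\label{lem:cover}
Let $\#E\leq n$ and $m\leq n$, and let $\Sigma$ be a nonempty subset of $(\F^m)^E$. There are an extendable system of size $O(n^4)$ indexed by $E$, with set of solutions $P$, and a surjection $\rho:P\to\Sigma$ such that, for all $e\in E$ and $p\in P$,
\begin{enumerate}[label=(\roman*)]
\item the coordinate $\rho(p)_e$ depends only on $p_e$;
\item if $s\in\Sigma$ agrees with $\rho(p)$ outside $e$, then $s=\rho(q)$ for some $q\in P$ agreeing with $p$ outside $e$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{Counters.} For each subset $\tau$ of $E$ with two or three elements, take a directed cycle of length $12$. Color its arcs by running periodically through the elements of $\tau$. A vertex \emph{waits for} the color of its outgoing arc. For $e\in\tau$, write $c\leadsto_e c'$ if there is a directed path, possibly empty, from $c$ to $c'$ with no arc of color $e$. Such a path has length at most $2$. We have the following property.
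\begin{enumerate}
\item[$(*)$] Let $\tau=\{e_1,\dots,e_r\}$ with $r=\#\tau$. There are no vertices $c_1,\dots,c_r,c_{r+1}=c_1$ of its cycle such that, for all $i\in[r]$, $c_i$ does not wait for $e_i$ and $c_i\leadsto_{e_i}c_{i+1}$.
\end{enumerate}
Indeed, the $r$ paths would form a closed walk of length at most $6$, which must be empty. All the $c_i$ would then be equal, and this vertex would wait for no color.

\emph{States and moves.} A \emph{state} $u$ consists of an element $s(u)\in\Sigma$ and, for each $\tau$, a vertex $c_\tau(u)$ of the cycle of $\tau$, called a \emph{counter}. Let $Y_e$ be the set of the states in which no counter waits for $e$. Define a reflexive and transitive relation on states by
\[
u\Before_e v\iff s(u)_e=s(v)_e\ \text{ and }\ c_\tau(u)\leadsto_e c_\tau(v)\text{ for all }\tau\ni e.
\]
An \emph{$e$-move} from a state $v$ replaces $s(v)$ by any element of $\Sigma$ agreeing with it outside $e$, possibly $s(v)$ itself, and advances by one arc each counter waiting for $e$. Consecutive arcs have different colors, so the resulting state $v'$ belongs to $Y_e$. Moreover, $v\Before_{e'}v'$ for all $e'\neq e$.

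\emph{Clauses.} For $e\neq e'$, call $u\in Y_e$ and $u'\in Y_{e'}$ \emph{compatible} if $u\Before_eu'$ or $u'\Before_{e'}u$. We choose clauses forbidding exactly the incompatible pairs.

Fix $e\neq e'$, and fix the values of the counter of $\{e,e'\}$ in $u$ and in $u'$; there are at most $12^2$ choices of values. By~$(*)$, these values already exclude one of the two relations, say $u'\Before_{e'}u$. Incompatibility then means that $u\Before_eu'$ fails. This happens exactly when one of the $m$ bits of the $e$-th coordinate, or one of the $O(n^2)$ counters $c_\tau$ with $\tau\ni e$, takes a forbidden pair of values in $u$ and $u'$. Each such pair of values, together with the fixed ones, defines a clause.

There are thus $O(n^4)$ clauses in all. A state is described by $O(n^3)$ bits, so the system has size $O(n^4)$.

\emph{Extendability.} Say that a state $v$ \emph{dominates} a partial tuple $(u_e)_{e\in B}$ if $u_e\Before_ev$ for all $e\in B$. We claim that any consistent partial tuple is dominated by some state. This is clear if $B$ is empty. Otherwise, for distinct $e,e'\in B$, draw an arrow from $e$ to $e'$ when $u_e\Before_eu_{e'}$. Any two indices are joined by an arrow, and~$(*)$ excludes directed cycles of length $2$ or $3$. The arrows therefore form a strict total order. If $e$ is its last element, then $u_e$ dominates the tuple.

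Next, the properties of moves and the transitivity of the relations $\Before_{e}$ give the following.
\begin{enumerate}
\item[$(**)$] Suppose that $v$ dominates a consistent tuple indexed by $B$, that $e\notin B$, and that $v'$ results from $v$ by an $e$-move. Then adding the component $u_e:=v'$ gives a consistent tuple dominated by $v'$.
\end{enumerate}
Applying~$(**)$ to the missing indices one after another shows that the system is extendable.

\emph{The map $\rho$.} For a solution $p$, set $\rho(p)_e:=s(p_e)_e$, so that~(i) holds. If $v$ dominates $p$, then $\rho(p)=s(v)$; in particular $\rho(p)\in\Sigma$. To reach a given $s\in\Sigma$, start from the empty tuple and a state $v$ with $s(v)=s$, and apply~$(**)$ with moves that leave $s$ unchanged. This proves surjectivity.

For~(ii), take $v$ dominating $p$, delete the component $p_e$, and apply~$(**)$ with the $e$-move that replaces $s(v)=\rho(p)$ by $s$. The resulting solution $q$ satisfies $\rho(q)=s$.
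\end{proof}

\subsection{Embeddings into Mockingbird lattices}
We combine the previous constructions with the exchange property in order to go down a central series.

\subsubsection{One step of a central series}
The set $\Sigma$ in the next proof is a variant of the modulo $2$ homology cover of a graph.

\begin{Proposition}\label{prop:step}
Let $(\alpha,\beta)$ be a central pair of $K$, and consider a tower in which all nonzero elements of $Z_\alpha$ are available. For any $j_0\in J_\beta$, there is an extension by $O(n^4)$ levels in which $j_0$ is available.
\end{Proposition}
\begin{proof}
Let $E:=Z_\alpha\setminus\{\Zero\}$, and let $V$ be the vector space over $\F$ with basis $J_\beta$. For $e\in E$, let $V_e$ be the subspace spanned by the vectors $j+k$ such that $j,k\in J_\beta$ and $j\vee e=k\vee e$. Let $\Sigma$ be the set of the tuples $s\in\prod_{e\in E}V_e$ for which
\[
\ell(s):=j_0+\sum_{e\in E}s_e
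\]
is a basis vector. The zero tuple belongs to $\Sigma$, and $\ell$ maps it to $j_0$.

Apply Lemma~\ref{lem:cover} to $\Sigma\subseteq V^E$, obtaining $\rho:P\to\Sigma$. Give $P$ the distance~\eqref{equ:hamming} with $a_e:=e$. We show that $f:=\ell\circ\rho:P\to J_\beta$ is admissible.

Let $p,q\in P$ and $w:=\delta(p,q)$. The tuples $\rho(p)$ and $\rho(q)$ differ only at indices $e\leq w$, so $f(p)+f(q)\in\sum_{e\leq w}V_e$. Consider the linear map from $V$ to the vector space with basis $K$ that sends each $j\in J_\beta$ to $j\vee w$. It vanishes on $V_e$ for all $e\leq w$. Hence $f(p)\vee w=f(q)\vee w$, and (A1) holds.

Suppose now that $j:=f(p)\leq x\vee y$, and let $e:=\pi_\alpha(x\vee y)$. By Lemma~\ref{lem:exchange}(iii), there is $k\in J_\beta$, below $x$ or below $y$, with $j\vee e=k\vee e$. If $e=\Zero$, then $k=j$ and (A2) holds with $q:=p$. Otherwise $e\in E$, and adding $j+k$ to the $e$-th coordinate of $\rho(p)$ gives $s\in\Sigma$ with $\ell(s)=k$. Lemma~\ref{lem:cover}(ii) provides $q\in P$ with $f(q)=k$ and $\delta(p,q)\leq e\leq x\vee y$. So (A2) holds.

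By Lemma~\ref{lem:systems}, some extension by $O(n^4)$ levels has a gated copy of $P$ contained in its fiber. By Lemma~\ref{lem:gates}, $f$ extends to an admissible map on the whole space of this extension. Since $\rho$ is surjective, $f$ takes the value $j_0$ at some point of $P$. We choose this point as the new base point.
\end{proof}

\subsubsection{The characterization}

\begin{Theorem}\label{thm:main}
There is an absolute constant $\kappa$ such that, for any finite lattice $L$ with $n$ elements, the following assertions are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The lattice $L$ embeds into $\Poset(\Tt)$ for some term $\Tt$.
\item The lattice $L$ is a quotient of a sublattice of $\Poset(\Tt)$ for some term $\Tt$.
\item The lattice $L$ is $\vee$-nilpotent.
\item For some $d\leq\kappa n^5$, there is an embedding of $L$ into $\ML(d)$ preserving the least and the greatest elements.
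\end{enumerate}
\end{Theorem}
\begin{proof}
Clearly (iv) implies (i), and (i) implies (ii). By Theorem~\ref{thm:nilpotent} and the dual of Proposition~\ref{prop:quotients}, (ii) implies (iii).

Assume (iii). If $n=1$, then $L\simeq\ML(1)$. Otherwise, let $K:=L^\op$ and let $\alpha_0\supseteq\dots\supseteq\alpha_c$ be a central series of $K$. Then
\[
\{\Zero\}=Z_{\alpha_0}\subseteq Z_{\alpha_1}\subseteq\dots\subseteq Z_{\alpha_c}=K.
\]
Start with the tower of height $0$, and suppose that it has been extended so that all nonzero elements of $Z_{\alpha_i}$ are available. By Proposition~\ref{prop:step}, we make the elements of $J_{\alpha_{i+1}}\setminus Z_{\alpha_i}$ available one after another, with $O(n^4)$ levels for each. Every other element of $Z_{\alpha_{i+1}}\setminus Z_{\alpha_i}$ is the join of two smaller nonzero elements of $Z_{\alpha_{i+1}}$. Treating these elements along a linear extension of the order, we make each of them available with one more level.

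Each element of $K$ is treated at most once. We thus reach a tower of height $O(n^5)$ in which all nonzero elements of $K$ are available. For each $j\in J(K)$, use Lemma~\ref{lem:towers}(i) to add one level in which $j$ occurs as a label. The final tower has height $h=O(n^5)$.

Its morphism $\varphi:K\to Q_h$ is injective. Indeed, if $x\not\leq y$, then some $j\in J(K)$ satisfies $j\leq x$ and $j\not\leq y$, and a word labeled by $j$ belongs to $\varphi(x)\setminus\varphi(y)$. By Lemma~\ref{lem:model}, $\varphi$ gives an embedding of $L$ into $\ML(h+1)$ preserving the least and the greatest elements. This is~(iv).
\end{proof}

\section{Consequences}\label{sec:consequences}
Call a lattice \emph{embeddable} if it satisfies the assertions of Theorem~\ref{thm:main}. In this last part, we explain how to recognize these lattices, compare them with known classes, and bound the order of an embedding from below.

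\subsection{Recognition}
As for groups, there is a smallest candidate for a central series.

\subsubsection{The lower central series}
For a lattice $K$, let $\gamma_0:=K\times K$. Let $\gamma_{i+1}$ be the congruence generated by the pairs formed by the two sides of~\eqref{equ:law}, for all triples satisfying (C1) or (C2) with $\alpha=\gamma_i$.

\begin{Proposition}\label{prop:algorithm}
A lattice $L$ with $n$ elements is embeddable if and only if $\gamma_{n-1}=\id$ in $L^\op$. This can be decided in time polynomial in $n$.
\end{Proposition}
\begin{proof}
Under (C1) or (C2), the two sides of~\eqref{equ:law} are $\alpha$-equivalent. Hence $\gamma_{i+1}\subseteq\gamma_i$, and the pair $(\gamma_i,\gamma_{i+1})$ is central. For any central series, induction gives $\gamma_i\subseteq\alpha_i$. So $L^\op$ is $\wedge$-nilpotent of class at most $c$ if and only if $\gamma_c=\id$.

The sequence is constant as soon as two consecutive terms agree, and each strict step increases the number of classes. It is therefore constant from $\gamma_{n-1}$ on. Each step requires listing $n^3$ triples and computing a generated congruence, which takes polynomial time.
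\end{proof}

\subsubsection{Two small obstructions}
Every embeddable lattice satisfies the implication
\[
x\vee y=x\vee z\quad\text{and}\quad x\wedge y=x\wedge z=y\wedge z\qquad\Longrightarrow\qquad y=z.
\]
Indeed, take a chain of congruences as in the definition of $\vee$-nilpotency, and suppose that $y\equiv_{\alpha_i}z$. Modulo $\alpha_{i+1}$, we get $x=x\vee(y\wedge z)\equiv x\vee y=x\vee z$, and then $y\equiv x\wedge y=x\wedge z\equiv z$. By induction, $y=z$.

This excludes the five-element diamond, and with it the Kreweras lattices of noncrossing partitions of three or more points. It also excludes $\ML(3)^\op\simeq Q_2$, as one sees with $x=\{\epsilon\}$, $y=\{0\}$, and $z=\{1\}$.

\subsection{Doublings, identities, and semidistributivity}
We use some classical results on doublings and bounded lattices, which we first recall.

\subsubsection{Congruence normal lattices}
A lattice is \emph{congruence normal} if it is obtained from the singleton by successive doublings of convex subsets~\cite{Day94}. Each doubled lattice maps onto the previous one by a morphism whose fibers have at most two elements.

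For distinct $j,k\in J(K)$, write $j\mathrel{D}k$ if there is $x\in K$ with $j\leq x\vee k$ and $j\not\leq x\vee k_*$. The lattice $K$ is \emph{lower bounded} if $D$ has no cycle, \emph{upper bounded} if $K^\op$ is lower bounded, and \emph{bounded} if both conditions hold. We need the following facts (see~\cite[Chapter II]{FJN95}).
\begin{enumerate}[label=(F\arabic*)]
\item Finite lower bounded lattices and finite upper bounded lattices are congruence normal.
\item A finite semidistributive lattice that is lower or upper bounded is bounded.
\item An identity holding in all finite bounded lattices holds in all lattices~\cite{Day77}.
\end{enumerate}

\begin{Theorem}\label{thm:doubling}
Every congruence normal lattice is embeddable. An identity holding in all Mockingbird lattices holds in all lattices.
\end{Theorem}
\begin{proof}
Let $\alpha$ be a congruence whose classes have at most two elements. We show that $(\alpha,\id)$ is central. Under (C1), $y$ and $z$ are comparable and~\eqref{equ:law} is trivial. Under (C2), the three elements
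\[
(x\wedge y)\vee(x\wedge z)\ \leq\ x\wedge(y\vee z)\ \leq\ y\vee z
\]
lie in one class, so one of the two inequalities is an equality. If it is the second, then $y\vee z\leq x$, and the first is an equality as well.

The hypothesis on $\alpha$ is self-dual. Hence any lattice that reduces to the singleton by successive quotients of this kind is $\vee$-nilpotent, and Theorem~\ref{thm:main} gives the first assertion. The second follows from it by (F1) and (F3).
\end{proof}

The Tamari lattices~\cite{Urq78} and the weak orders of finite Coxeter groups~\cite{CLM04} are bounded. These lattices and all their quotients therefore embed into Mockingbird lattices.

\subsubsection{Semidistributive lattices}
A lattice is \emph{join-semidistributive} if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$. It is \emph{meet-semidistributive} if the dual condition holds, and \emph{semidistributive} if both hold.

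\begin{Proposition}\label{prop:sd}
A meet-semidistributive lattice is embeddable if and only if it is upper bounded. A semidistributive lattice is embeddable if and only if it is bounded.
\end{Proposition}
\begin{proof}
By Theorem~\ref{thm:doubling}, (F1), (F2), and duality, it suffices to prove that a join-semidistributive and $\wedge$-nilpotent lattice $K$ has no $D$-cycle.

If $j\mathrel{D}k$ with witness $x$, then $j=j\wedge(x\vee k)$ and $j\wedge(x\vee k_*)\leq j_*$. So any congruence collapsing $k$ collapses $j$. Given a $D$-cycle and a central series, there is thus an index $i$ such that $\alpha_i$ collapses all elements of the cycle and $\alpha_{i+1}$ collapses none.

Let $j\mathrel{D}k$ be a step of this cycle. We may choose its witness $x$ above $k_*$, so that $j\leq x\vee k$ and $j\not\leq x$. By Lemma~\ref{lem:exchange}(ii), $x\vee j=x\vee k$, and this element equals $x\vee(j\wedge k)$ by join-semidistributivity. Since $j\not\leq x$, we have $j\wedge k\not\leq k_*$, that is, $k<j$. This cannot hold at every step of a cycle.
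\end{proof}

\subsection{Lower bounds}
The class gives an obstruction to embeddings into Mockingbird lattices of small order.

\begin{Proposition}\label{prop:lower}
For any $d\geq1$, the lattice $\ML(d)$ has class exactly $d-1$. For any $r\geq1$, there is an embeddable lattice with $3r+1$ elements that embeds into no $\ML(d)$ with $d\leq r$.
\end{Proposition}
\begin{proof}
Let $K$ be $\wedge$-nilpotent with at least two elements, and let $K'$ be a sublattice contained in one class of $\gamma_1$. The chain $\gamma_1\supseteq\gamma_2\supseteq\cdots$ restricts to a central series of $K'$, so the class of $K'$ is strictly smaller than that of $K$. Recall also that $K/\gamma_1$ is distributive.

In $Q_{h+1}$, for any $W\in Q_h$, the set $0W$ is contained in $\{\epsilon\}\vee1W$ and is disjoint from both $\{\epsilon\}$ and $1W$. Hence $0W\equiv_{\gamma_1}\emptyset$. The sets $0W$ form a sublattice isomorphic to $Q_h$, so by induction $Q_h$ has class at least $h$. The proof of Theorem~\ref{thm:nilpotent} gives the reverse inequality, and the first assertion follows.

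Let $K_0$ be the singleton. Build $K_{r+1}$ from $K_r$ by adding a new least element, a new greatest element, and an element $a$ incomparable to all elements of $K_r$. The lattice $K_r$ is self-dual and has $3r+1$ elements. Each congruence of $K_r$ extends to $K_{r+1}$ by singleton classes, and collapsing all of $K_r$ gives the Boolean lattice with four elements. By induction, $K_r$ reduces to the singleton by quotients whose classes have at most two elements. It is therefore embeddable, as in the proof of Theorem~\ref{thm:doubling}.

In $K_{r+1}$, all elements of $K_r$ are complements of $a$. Since complements are unique in a distributive lattice, $K_r$ lies in one class of $\gamma_1$. So $K_r$ has class at least $r$, and the second assertion follows from the first.
\end{proof}

By~\eqref{equ:recursion}, the term $\M(\M(\cdots(\M\x_1)\cdots))$ of height $h$ generates a lattice isomorphic to $\ML(h+1)$. The bound on the class in Theorem~\ref{thm:nilpotent} is thus attained for every height.

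\section*{Open questions and future work}
Theorem~\ref{thm:main} settles which lattices are embeddable, but not the cost of an embedding. Let $d(n)$ be the least order such that all $\vee$-nilpotent lattices with at most $n$ elements embed into $\ML(d(n))$. We have shown that $d(n)$ is at least linear and at most $O(n^5)$. Its true order of growth remains unknown, and in particular we do not know whether it is linear.

A second question concerns forbidden sublattices. The diamond and $\ML(3)^\op$ are not embeddable, and Proposition~\ref{prop:sd} excludes the semidistributive lattices that are not bounded. It would be interesting to describe all minimal lattices that are not embeddable, and to decide whether there are finitely many.

Finally, our embeddings use in an essential way the two copies of its argument produced by $\M$. One may ask which classes of sublattices arise from other basic combinators whose reachability orders are lattices.

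\end{document}
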